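\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title{Expanding solutions near Lane-Emden stars by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler-Poisson equations with pressure $P=K\rho^\gamma$, $\frac65<\gamma\le\frac43$. M. Cheng, X. Cheng and Z. Lin proved that spherically symmetric data below a threshold set by the Lane-Emden stars generate global weak solutions, and that the support of a global strong solution with such data grows at least linearly. We give a short proof of these results, with the same thresholds, for all these $\gamma$ at once. The main observation is that the internal energy becomes convex when the shells of a star are labelled by the gravitational energy they enclose. A tangent line inequality then shows that the Lane-Emden star optimizes a Hardy-Littlewood type inequality, without rearrangement, compactness or a uniqueness theorem. The invariant set and an explicit expansion rate follow by algebra. As in the original proof, the vanishing viscosity theory of Chen, He, Wang and Yuan converts the resulting a priori bound into a weak solution.
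\end{abstract}

\maketitle

\section{Introduction}

A polytropic gas moving under its own gravity obeys the Euler-Poisson equations
\begin{equation}\label{EP}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho\uu)=0,\\
\partial_t(\rho\uu)+\operatorname{div}(\rho\uu\otimes\uu)+\nabla P=-\rho\nabla V,\\
\Delta V=4\pi\rho,\qquad \lim_{|x|\to\infty}V=0,
\end{cases}
\end{equation}
for $x\in\R^3$. Here $\rho\ge0$ is the density, $\uu$ is the velocity, and $P=K\rho^\gamma$ with $K>0$ and $\frac65<\gamma\le\frac43$. We write
\[
M=\int\rho\dd x,\quad T=\frac12\int\rho|\uu|^2\dd x,\quad U=\int P\dd x,\quad
W=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y.
\]
The energy and the virial functional are
\[
E=T+\frac{U}{\gamma-1}-W,\qquad Q=3U-W.
\]

The Lane-Emden star $\rho_\mu$ is the spherically symmetric static solution with center density $\mu$. It has finite radius $R_\mu$ \cite[Chapter IV]{Ch}. We denote by $M_\mu,U_\mu,W_\mu,E_\mu$ the values of the above functionals at $(\rho_\mu,0)$. When $\gamma=\frac43$, the mass $M_\mu$ does not depend on $\mu$ and is denoted by $M_K$.

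For $\frac65<\gamma<\frac43$, the linear instability of these stars was shown by S.-S. Lin \cite{L} and their nonlinear instability by J. Jang \cite{J}. Virial arguments for the growth of the support when $\gamma\ge\frac43$ go back to \cite{MP,DLYY}. G.-Q. Chen, L. He, Y. Wang and D. Yuan \cite{CHWY} constructed spherically symmetric global weak solutions under a restriction on the mass. M. Cheng, X. Cheng and Z. Lin \cite{CCL} found thresholds that reach the Lane-Emden stars and obtained expanding solutions near them. Their proof solves two variational problems, one for $\gamma=\frac43$ and one for $\gamma<\frac43$. Related results were later proved for viscous stars by H. Cao \cite{Cao}, and for the Euler-Riesz equations, again by constrained minimization, by J. A. Carrillo, S. R. Charles, G.-Q. Chen and D. Yuan \cite{CCCY}. Our purpose is to prove the two main theorems of \cite{CCL} without solving any variational problem.

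In spherical symmetry, $\rho=\rho(t,r)$ and $\uu=u(t,r)x/r$ with $r=|x|$. For a gas filling a ball of radius $R(t)$, the equations become
\begin{equation}\label{FB}
\begin{cases}
\rho_t+r^{-2}(r^2\rho u)_r=0,\quad \rho(u_t+uu_r)+P_r+\rho m/r^2=0,& 0<r<R(t),\\
R'(t)=u(t,R(t)),\qquad \rho=0\ \text{ for } r\ge R(t),
\end{cases}
\end{equation}
where $m(t,r)$ is the mass inside radius $r$.

We use the same notions of solution as \cite{CCL}. A \emph{global weak solution} is a finite-energy solution in the sense of \cite[Definition 2.1]{CHWY}. It satisfies \eqref{EP} and the initial condition in distributions on $[0,\infty)\times\R^3$, has $T+U+W$ bounded in time, and has $E(t)\le E(0)$ for a.e.\ $t$. A \emph{strong solution} of \eqref{FB} is regular enough for $U$ and $W$ to be continuous in time, and for the integrations by parts that give the conservation of $M$ and $E$ and the virial identity.

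In the next two theorems, $(\rho_0,u_0)$ is spherically symmetric, has compact support and finite energy, and $\rho_0\not\equiv0$. The first is \cite[Theorem 1.1]{CCL}.

\begin{theorem}\label{th1}
Let $\gamma=\frac43$ and $M(\rho_0)<M_K$. Then \eqref{EP} has a spherically symmetric global weak solution with data $(\rho_0,u_0)$. For any global strong solution of \eqref{FB} with these data, $\inf_tR(t)>0$ and
\begin{equation}\label{growth}
M(\rho_0)R^2(t)\ge\Lambda t^2+2t\int\rho_0\uu_0\cdot x\dd x+\int\rho_0|x|^2\dd x,
\end{equation}
with $\Lambda=E(\rho_0,u_0)>0$.
\end{theorem}

For $\gamma<\frac43$, put $l_1=E_1+M_1^2/R_1$, which is the action $S_1(\rho_1)$ of \cite{CCL}. Let $\mathcal I$ be the set of $(\rho,u)$ such that $Q>0$ (hence $E>0$) and
\begin{equation}\label{I}
M<\Big(\frac{5\gamma-6}{2(\gamma-1)}\,l_1\Big)^{\frac{2(\gamma-1)}{5\gamma-6}}
\Big(\frac{4-3\gamma}{5\gamma-6}\Big)^{\frac{4-3\gamma}{5\gamma-6}}
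\frac{R_1}{M_1}\,E^{\frac{3\gamma-4}{5\gamma-6}}.
\end{equation}
The second theorem is \cite[Theorem 1.5]{CCL}.

\begin{theorem}\label{th2}
Let $\frac65<\gamma<\frac43$ and $(\rho_0,u_0)\in\mathcal I$. Then \eqref{EP} has a spherically symmetric global weak solution with data $(\rho_0,u_0)$. For any global strong solution of \eqref{FB} with these data, $\inf_tR(t)>0$ and \eqref{growth} holds with a constant $\Lambda>0$.
\end{theorem}

\begin{remark}
An explicit $\Lambda$ is given in \eqref{Lambda}. By time reversal, both theorems also hold for $t\le0$. They apply to data arbitrarily close to any Lane-Emden star, see Remark \ref{near}.
\end{remark}

The proof has two parts.

\begin{itemize}
\item We first show that among spherically symmetric densities with given $M$ and $W$, a rescaled Lane-Emden star has the least $U$ (Theorem \ref{sharp}). The inequality itself is known. For $\gamma=\frac43$ it is due to E. H. Lieb and S. Oxford \cite{LO}; see also \cite{BCL,CCL}. For $\gamma<\frac43$, the proofs known to us construct an optimizer by rearrangement and compactness, derive its Euler-Lagrange equation, and identify it by a uniqueness theorem; see \cite{CLLS} and the references there.

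We instead compare an arbitrary density directly with the star. The idea of proving that a given steady state is optimal by convexity is taken from V. Calvez, J. A. Carrillo and F. Hoffmann \cite{CCH}, and is related to the transport proof of the Sobolev inequality \cite{CNV}. The argument of \cite{CCH} matches shells of equal enclosed mass and covers $\gamma\ge\frac43$. We match shells of equal enclosed \emph{gravitational energy} and use $m^2/(2r)$ as the unknown. Then $U$ is convex for $\frac65\le\gamma\le\frac43$. To our knowledge this observation is new.

\item The sharp inequality shows that the ratio $W/(3U)$ cannot enter a certain interval $(\theta,1]$. This gives the a priori bound and the expansion rate together. Such use of a sharp inequality is standard for the nonlinear Schr\"odinger equation \cite{We,HR}, and appears for aggregation-diffusion equations in \cite{BB}.
\end{itemize}

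To pass from the a priori bound to a weak solution we use the vanishing viscosity theory of \cite{CHWY}, exactly as \cite{CCL} does. It is stated as Proposition \ref{visc} and is not reproved here. No result of \cite{CCL} is used.

\medskip
\noindent\textbf{Notation.} Throughout,
\[
\alpha=3(\gamma-1)\in(0,1],\qquad \beta=5\gamma-6>0,\qquad \sigma=4-3\gamma=1-\alpha\ge0.
\]
We let $X$ be the set of nonzero, nonnegative, spherically symmetric functions in $L^1\cap L^\gamma(\R^3)$, and set $q=W/(3U)$ on $X$. Thus $Q>0$ if and only if $q<1$.

Section \ref{s2} recalls a classical identity for the Lane-Emden star. Section \ref{s3} proves the sharp inequality, and Section \ref{s4} proves Theorems \ref{th1} and \ref{th2}.

\section{Preliminaries}\label{s2}

For $\rho\in X$, define
\[
m(r)=\int_0^r4\pi s^2\rho\dd s,\qquad \Pi(r)=\int_0^r4\pi s^2P\dd s,\qquad w(r)=\int_0^r4\pi s\rho m\dd s.
\]
By Newton's theorem and Tonelli's theorem,
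\begin{equation}\label{newton}
V'=\frac m{r^2},\qquad W=w(\infty)=\frac12\int_0^\infty\frac{m^2}{r^2}\dd r.
\end{equation}
H\"older's inequality gives $m(r)\le\min\{M,\,C\|\rho\|_{L^\gamma}r^{3-3/\gamma}\}$. Since $6-6/\gamma>1$, dominated convergence shows that $W$ is finite and continuous on $X$ for the norm of $L^1\cap L^\gamma$.

The star $\rho_1$ is continuous, is positive and $C^1$ on $[0,R_1)$, vanishes for $r\ge R_1$, and satisfies
\begin{equation}\label{hydro}
P'=-\frac{\rho m}{r^2},\qquad\text{equivalently}\qquad \gamma\Big(\frac P\rho\Big)'=-(\gamma-1)\frac m{r^2},\qquad 0<r<R_1.
\end{equation}
We need only the following consequence, which is the computation behind the Betti-Ritter formula \cite[Chapter IV]{Ch}.

\begin{lemma}\label{poho}
For $\rho=\rho_1$ and $0<r<R_1$,
\begin{equation}\label{id}
\beta\,\Pi=(\gamma-1)\Big(\frac{m^2}r+8\pi r^3P\Big)-\gamma\frac{mP}\rho.
\end{equation}
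Moreover,
\begin{equation}\label{values}
W_1=3U_1,\qquad E_1=\frac{\sigma U_1}{\gamma-1}=\frac\sigma\beta\,\frac{M_1^2}{R_1}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{id} tend to $0$ as $r\to0$. By \eqref{hydro}, the derivative of the right side is
\[
(\gamma-1)\Big(24\pi r^2P-\frac{m^2}{r^2}\Big)-4\pi\gamma r^2P+(\gamma-1)\frac{m^2}{r^2}=4\pi\beta r^2P.
\]
This proves \eqref{id}. Letting $r\to R_1$ gives $\beta U_1=(\gamma-1)M_1^2/R_1$. Finally, \eqref{hydro} gives $W_1=-\int_0^{R_1}4\pi r^3P'\dd r=3U_1$, and the formulas for $E_1$ follow.
\end{proof}

\section{The sharp Hardy-Littlewood type inequality}\label{s3}

\begin{theorem}\label{sharp}
For $\frac65<\gamma\le\frac43$ and $\rho\in X$,
\begin{equation}\label{HL}
\Big(\frac W{W_1}\Big)^\alpha\le\Big(\frac M{M_1}\Big)^\beta\frac U{U_1}.
\end{equation}
Equivalently, since $W_1=3U_1$,
\begin{equation}\label{HLq}
q^\alpha\le\Big(\frac M{M_1}\Big)^\beta\Big(\frac U{U_1}\Big)^\sigma.
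\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1. Normalization.}
By density, we may assume that $\rho$ is continuous and positive on a closed ball $\{r\le L\}$ and vanishes outside it. Replacing $\rho$ by $a\rho(x/\lambda)$ multiplies $M$, $W$, $U$ by $a\lambda^3$, $a^2\lambda^5$, $a^\gamma\lambda^3$, and leaves \eqref{HL} unchanged. So we may also assume that $M=M_1$ and $W=W_1$. We must show that $U\ge U_1$.

\smallskip
\textbf{Step 2. Change of variable.}
The map $r\mapsto w(r)$ is a $C^1$ diffeomorphism from $(0,L)$ onto $(0,W_1)$. We take $w$ as the independent variable and denote $\mathrm d/\mathrm dw$ by a dot. Then
\begin{equation}\label{dots}
\dot r=\frac1{4\pi r\rho m},\qquad \dot m=\frac rm,\qquad F:=\dot\Pi=\frac{rP}{\rho m},\qquad U=\int_0^{W_1}F\dd w.
\end{equation}
Put $h=m^2/(2r)$ and $g=1-\dot h$. By \eqref{dots},
\[
\frac{\dot m}m=\frac1{2h},\qquad g=\frac m{8\pi r^3\rho}>0.
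\]
Substituting $\rho=m/(8\pi r^3g)$ and then $r=m^2/(2h)$ in $F=K\rho^{\gamma-1}r/m$, we find
\begin{equation}\label{F}
F=c\,g^{-(\gamma-1)}h^{-\sigma}m^{-\beta},\qquad c=K(8\pi)^{1-\gamma}2^{-\sigma}.
\end{equation}
All of this applies to $\rho_1$ as well, with $L=R_1$. A bar will mark the functions belonging to $\rho_1$, evaluated at the same $w\in(0,W_1)$.

\smallskip
\textbf{Step 3. The tangent line inequality.}
Let $\eta=\bar h-h$ and $\zeta=\log(\bar m/m)$. Then $\dot\eta=g-\bar g$ and
\begin{equation}\label{zeta}
\dot\zeta=\frac1{2\bar h}-\frac1{2h}=-\frac\eta{2\bar h^2}-\frac{\eta^2}{2h\bar h^2}\le-\frac\eta{2\bar h^2}.
\end{equation}
Using \eqref{F}, $\sigma\ge0$, and the inequality $\log z\le z-1$ three times, we get
\[
\frac F{\bar F}-1\ge\log\frac F{\bar F}
=-(\gamma-1)\log\frac g{\bar g}-\sigma\log\frac h{\bar h}+\beta\zeta
\ge-(\gamma-1)\frac{\dot\eta}{\bar g}+\sigma\frac\eta{\bar h}+\beta\zeta.
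\]
Define
\[
A=(\gamma-1)\frac{\bar F}{\bar g}=8\pi(\gamma-1)\frac{\bar r^4\bar P}{\bar m^2},\qquad G=\beta\bar\Pi\zeta-A\eta.
\]
Multiplying the previous inequality by $\bar F$, and then using \eqref{zeta} and $\beta>0$, we obtain
\begin{align*}
F-\bar F&\ge\dot G+\dot A\eta+\sigma\frac{\bar F\eta}{\bar h}-\beta\bar\Pi\dot\zeta\\
&\ge\dot G+\frac\eta{2\bar h^2}\Big(2\bar h^2\dot A+2\sigma\bar h\bar F+\beta\bar\Pi\Big).
\end{align*}
The last bracket is zero. Indeed, \eqref{hydro} and \eqref{dots} give $\mathrm d\bar P/\mathrm dw=-1/(4\pi\bar r^3)$, so that
\[
2\bar h^2\dot A=(\gamma-1)\Big(\frac{4\bar m\bar P}{\bar\rho}-\frac{\bar m^2}{\bar r}-8\pi\bar r^3\bar P\Big),
\qquad 2\sigma\bar h\bar F=\sigma\frac{\bar m\bar P}{\bar\rho}.
\]
Since $4(\gamma-1)+\sigma=\gamma$, these two terms add up to $-\beta\bar\Pi$ by \eqref{id}. Therefore
\begin{equation}\label{calib}
F-\bar F\ge\dot G\qquad\text{on }(0,W_1).
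\end{equation}

\textbf{Step 4. The endpoints.}
As $w\to W_1$, we have $\zeta\to0$ because the masses agree, and $A\to0$ because the pressure of the star vanishes at $R_1$. Also $\eta$ and $\bar\Pi$ stay bounded. Hence $G\to0$.

Both densities are continuous and positive at the origin. So, as $w\to0$, the radii $r,\bar r$ are comparable to $w^{1/5}$ and the masses $m,\bar m$ are comparable to $w^{3/5}$. Thus $\zeta=O(1)$, $\bar\Pi\to0$, $A=O(w^{-2/5})$ and $\eta=O(w)$. Again $G\to0$.

Integrating \eqref{calib} over $(0,W_1)$ gives $U\ge U_1$.
\end{proof}

\begin{remark}
The reason for the choice of variables can be read from \eqref{F}:
\[
\log F=\mathrm{const}-(\gamma-1)\log(1-\dot h)-\sigma\log h+\beta\int_w^{W_1}\frac{\mathrm dw'}{2h(w')}.
\]
For $\frac65\le\gamma\le\frac43$ every term is convex in $h$, and hence so is $U$. Identity \eqref{id} says that $\bar h$ is a critical point.
\end{remark}

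\section{Expanding solutions for polytropes with $\gamma\in\left(\frac65,\frac43\right]$}\label{s4}

\subsection{The invariant set}

For $\gamma=\frac43$, we let $\mathcal I=\{(\rho,u):M<M_K\}$, so that both theorems concern data in $\mathcal I$. Define
\[
\kappa=\Big(\frac M{M_1}\Big)^\beta\Big(\frac E{E_1}\Big)^\sigma\quad\text{if }\gamma<\tfrac43\text{ and }E>0,
\qquad
\kappa=\Big(\frac M{M_1}\Big)^\beta\quad\text{if }\gamma=\tfrac43.
\]
All states below have $\rho\in X$ and $T<\infty$.

\begin{lemma}\label{set}
A state belongs to $\mathcal I$ if and only if $Q>0$ and $\kappa<1$.
\end{lemma}

\begin{proof}
For $\gamma=\frac43$, the condition $M<M_K$ means $\kappa<1$, and then $q\le\kappa<1$ by \eqref{HLq}. For $\gamma<\frac43$, we have $2(\gamma-1)=\beta+\sigma$, and \eqref{values} gives $l_1=\frac{\beta+\sigma}\beta M_1^2/R_1$. The right side of \eqref{I} is therefore
\[
\Big(\frac{M_1^2}{R_1}\Big)^{1+\sigma/\beta}\Big(\frac\sigma{\beta E}\Big)^{\sigma/\beta}\frac{R_1}{M_1}
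=M_1\Big(\frac{E_1}E\Big)^{\sigma/\beta}.
\]
So \eqref{I} is equivalent to $\kappa<1$.
\end{proof}

The next lemma does not use the equations of motion. It applies to inviscid and viscous flows alike.

\begin{lemma}\label{trap}
Let $(\rho,u)(t)$, $0\le t<t_*$, be a family of states with constant mass, with $E(t)\le E(0)$, and with $q(t)$ continuous. Suppose that the initial state lies in $\mathcal I$, and put
\[
\theta=\kappa(0)^{1/\alpha}\in(0,1),\qquad \delta=\frac{\alpha(1-\theta)}{1-\alpha\theta}\in(0,1].
\]
Then, for all $t$, we have $q\le\theta$ and
\begin{gather}
(1-\alpha\theta)\Big(T+\frac U{\gamma-1}\Big)\le E,\label{coer}\\
2T+Q\ge\delta E.\label{vir}
\end{gather}
In particular, $E(t)>0$ and $(\rho,u)(t)\in\mathcal I$.
\end{lemma}

\begin{proof}
For $\gamma=\frac43$, the bound $q\le\theta$ is \eqref{HLq}. Let $\gamma<\frac43$. At any time when $q\le1$, we have by \eqref{values}
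\[
E(0)\ge E\ge\frac U{\gamma-1}-3U=E_1\frac U{U_1}.
\]
Then \eqref{HLq} gives $q^\alpha\le\kappa(0)$, that is, $q\le\theta$. So $q$ takes no value in $(\theta,1]$. Since $q$ is continuous and $q(0)<1$, we conclude that $q\le\theta$ for all $t$.

Thus $W\le3\theta U=\alpha\theta U/(\gamma-1)$, which gives \eqref{coer}. Also, as $\delta\le1$,
\[
2T+Q-\delta E=(2-\delta)T+3U\Big(1-\frac\delta\alpha-(1-\delta)q\Big)
\ge3U\Big(1-\frac\delta\alpha-(1-\delta)\theta\Big)=0.
\]
The last assertion follows from \eqref{coer} and Lemma \ref{set}.
\end{proof}

\begin{remark}\label{near}
Let $0<\lambda<1$. For $\gamma=\frac43$, clearly $(\lambda\rho_\mu,0)\in\mathcal I$. For $\gamma<\frac43$, the scaling $\rho_\mu(x)=\mu\rho_1(\mu^{1-\gamma/2}x)$ shows that $q=\kappa=1$ at every Lane-Emden star. The state $(\lambda^3\rho_\mu(\lambda x),0)$ has mass $M_\mu$, ratio $q=\lambda^\sigma<1$, and energy $W_\mu(\lambda^\alpha/\alpha-\lambda)<E_\mu$. Hence it lies in $\mathcal I$.
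\end{remark}

\subsection{Existence of spherically symmetric global weak solutions}

For $0<\epsilon\le1$ and large $b$, the approximate problem of \cite{CHWY} is
\begin{equation}\label{NS}
\begin{cases}
\rho_t+r^{-2}(r^2\rho u)_r=0,\\
\rho(u_t+uu_r)+P_r+\dfrac{\rho m}{r^2}=\epsilon\Big(\rho\Big(u_r+\dfrac{2u}r\Big)\Big)_r-\dfrac{2\epsilon}ru\rho_r,
\end{cases}
\end{equation}
on $1/b<r<b(t)$, where $b(0)=b$ and $b'(t)=u(t,b(t))$. The boundary conditions are $u=0$ at $r=1/b$ and $P=\epsilon\rho(u_r+2u/r)$ at $r=b(t)$. Outside this annulus $\rho$ is set to zero.

A smooth solution conserves mass and has $q(t)$ continuous. Multiplying the second equation by $4\pi r^2u$ and integrating gives
\begin{equation}\label{diss}
\frac{\mathrm dE}{\mathrm dt}=-4\pi\epsilon\int_{1/b}^{b(t)}\rho\,(r^2u_r^2+2u^2)\dd r-8\pi\epsilon\,b(t)(\rho u^2)(t,b(t))\le0,
\end{equation}
which is the energy identity of \cite[Lemma 3.1]{CHWY}. We quote the following result. The different normalization of the constants in \cite{CHWY} is removed by scaling.

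\begin{proposition}[Chen, He, Wang and Yuan \cite{CHWY}]\label{visc}
Let $\frac65<\gamma\le\frac43$, $\rho_0\in X$ and $T(\rho_0,u_0)<\infty$. There are smooth data $(\rho_0^{\epsilon,b},u_0^{\epsilon,b})$ on $[1/b,b]$, with positive density and compatible with the boundary conditions, that have the following properties.
\begin{enumerate}
\item[(i)] Their mass is $M(\rho_0)$. Their values of $T$, $U$ and $W$ converge to those of $(\rho_0,u_0)$ as first $b\to\infty$ and then $\epsilon\to0$.
\item[(ii)] Suppose that the corresponding smooth solutions of \eqref{NS} satisfy
\begin{equation}\label{apriori}
T(t)+U(t)\le C
\end{equation}
as long as they exist, with one constant $C$ for all small $\epsilon$ and all $b\ge b_0(\epsilon)$. Then they are global. Along subsequences, as $b\to\infty$ and then $\epsilon\to0$, they converge to a spherically symmetric global weak solution of \eqref{EP} with data $(\rho_0,u_0)$.
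\end{enumerate}
\end{proposition}

Part (i) is \cite[Lemma A.10]{CHWY}, and part (ii) is the content of \cite[Sections 3--5]{CHWY}. The main theorem there is stated under a restriction on the mass, rather than in the conditional form (ii). The role of that restriction is to close the basic energy estimate, that is, to obtain \eqref{apriori}; see item (i) in the introduction of \cite{CHWY}. The later estimates start from \eqref{apriori} and the resulting bounds on $W$ and on the dissipation in \eqref{diss}. The same conditional form is used in \cite[Sections 3.2 and 4.2]{CCL}.

Now let $(\rho_0,u_0)\in\mathcal I$. The conditions in Lemma \ref{set} are strict inequalities involving only $M,T,U,W$. By (i), for small $\epsilon$ and $b\ge b_0(\epsilon)$, the approximate data therefore lie in $\mathcal I$, have energy at most $2E(\rho_0,u_0)$, and have $\theta\le\theta_*$ for a fixed $\theta_*<1$. By \eqref{diss}, Lemma \ref{trap} applies to the approximate solutions, and \eqref{coer} gives
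\[
T(t)+\frac{U(t)}{\gamma-1}\le\frac{2E(\rho_0,u_0)}{1-\alpha\theta_*}.
\]
This is \eqref{apriori}. The existence statements of Theorems \ref{th1} and \ref{th2} follow from (ii).

\subsection{Expanding strong solutions}

Let $(\rho,u)$ be a global strong solution of \eqref{FB} with data in $\mathcal I$. Its mass $M$ and energy $E$ are constant, so Lemma \ref{trap} applies. By H\"older's inequality and \eqref{coer},
\[
M^\gamma\le\Big(\frac{4\pi}3R^3(t)\Big)^{\gamma-1}\frac UK
\le\Big(\frac{4\pi}3R^3(t)\Big)^{\gamma-1}\frac{(\gamma-1)E}{K(1-\alpha\theta)}.
\]
Hence $\inf_tR(t)>0$.

Let $H(t)=\frac12\int\rho|x|^2\dd x$. The continuity equation gives $H'=\int\rho\uu\cdot x\dd x$. By \eqref{newton}, $\int\rho\,x\cdot\nabla V\dd x=W$. The momentum equation and \eqref{vir} then give
\begin{equation}\label{Lambda}
H''=2T+3U-W\ge\Lambda,\qquad \Lambda:=\frac{\alpha(1-\theta)}{1-\alpha\theta}\,E(\rho_0,u_0)>0.
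\end{equation}
Integrating twice, we obtain
\[
MR^2(t)\ge2H(t)\ge\Lambda t^2+2H'(0)t+2H(0),
\]
which is \eqref{growth}. When $\gamma=\frac43$, we have $\alpha=1$ and so $\Lambda=E(\rho_0,u_0)$. Theorems \ref{th1} and \ref{th2} are proved. \qed

\begin{remark}
In \cite[Section 4.3]{CCL}, the constant $\Lambda$ is taken to be a positive lower bound for $Q(\rho(t))$ alone. Since $Q\le3U$, no such bound is available for a solution whose internal energy tends to zero. Keeping the kinetic term in \eqref{vir} covers this case too.
\end{remark}

\end{document}
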